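# Deterministic Strategyproof Allocation of Chores with a Small Surplus: An Almost Constant Maxmin Share Guarantee

Claude

*Autonomous unpublished manuscript*

## Abstract

We study deterministic strategyproof algorithms that assign $m$ indivisible chores to $n$ agents with additive costs. The best published approximation of the maxmin share (MMS) is $O(\log\frac mn)$. We show that the ratio becomes almost constant if a small amount of work may be duplicated. For every fixed $\varepsilon>0$, we give a deterministic strategyproof algorithm that assigns every chore, hands out at most $\varepsilon m$ extra copies, and is $O(\log^* m)$-approximate for any number of agents. The ratio is constant whenever $m\le 2^n$, and more generally whenever $m$ is at most a tower of exponentials in $n$ of fixed height. The main idea is to let two teams of agents supply each other's random seeds, in such a way that one of the teams succeeds on every profile.

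## 1 Introduction

Fairness and incentives are hard to reconcile when items are indivisible and there is no money. A standard measure of fairness in this setting is the maxmin share of Budish [2011]. For chores, it is the cost of the worst bundle in an agent's best partition of the chores into $n$ bundles.

Aziz, Li and Wu [2019] asked how well strategyproof algorithms can approximate this share. They obtained the ratio $O(\log\frac mn)$ deterministically and $O(\sqrt{\log n})$ with randomization. The randomized ratio has since become a constant [Lin et al., 2026]. We know of no published asymptotic improvement of the deterministic ratio. This motivates our question.

*Can a deterministic strategyproof algorithm get all chores done while charging each agent only a constant multiple of her maxmin share?*

For goods, a designer may obtain truthfulness by discarding some of the supply [Chen et al., 2013; Cole et al., 2013]. The counterpart for chores is to waste some labour by giving a chore to more than one agent, each of whom bears its full cost. This is natural for tasks such as reviewing, inspecting or labelling. Following Akrami et al. [2023], we call the number of extra copies the *surplus*.

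Surplus does not weaken the fairness requirement. Shares are computed from the original chores, and extra copies only add cost. We use surplus solely to provide incentives.

### 1.1 Our results

Logarithms are to base 2, and $\log^{(h)}$ denotes the $h$-fold iterated logarithm. Let $h(n,m)$ be the least integer $h\ge0$ with $\log^{(h)}m\le n$. Then $h(n,m)\le\log^*m$. Moreover $h(n,m)\le1$ if $m\le2^n$, and $h(n,m)\le 2$ if $m\le 2^{2^n}$.

**Theorem 1.1.** *For all $n$, $m$ and $\varepsilon\in(0,1]$, there is a deterministic strategyproof algorithm that assigns every chore, has surplus at most $\varepsilon m$, and approximates the MMS within a factor*
$$O\Big(1+h(n,m)+\log\frac1\varepsilon\Big).$$
*The hidden constant is absolute.*

| Algorithm | Range | Surplus | Ratio |
|---|---|---|---|
| Deterministic [Aziz et al., 2019] | all $n,m$ | $0$ | $O(\log\frac mn)$ |
| Truthful in expectation [Lin et al., 2026] | all $n,m$ | $0$ | $1.97$ |
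| Deterministic (this paper) | all $n,m$ | $\varepsilon m$ | $O(\log^*m)$ |
| Deterministic (this paper) | $h(n,m)=O(1)$ | $\varepsilon m$ | $O(1)$ |

*Table 1: MMS guarantees of strategyproof algorithms for chores, for fixed $\varepsilon>0$.*

Taking $\varepsilon=2^{-\log^*m}$ gives surplus $o(m)$ with ratio $O(\log^*m)$. Surplus does not help the known approach. When agents are served one after another, the ratio is $\Omega(\min\{n,\log\frac mn\})$ even with unlimited surplus (Lemma 2.3).

The proof has three parts. First, we show how two teams can simulate randomness for each other (Section 3). Each team runs a strategyproof procedure with a seed computed from the other team's reports. A hat-guessing argument ensures that at least one seed is good. Both teams do the work, which is the source of the surplus.

Next, we use this device to reduce the number of unassigned chores from $q$ to $O(n^3\log^2q)$ in one round (Section 4).

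Finally, a different kind of round reduces polynomially many chores to $O(n)$ in a constant number of steps (Section 5). Section 6 combines the rounds.

The result has three limits. It does not settle the question for surplus zero, because deleting the extra copies can destroy strategyproofness. It leaves a factor $\log^*m$ when $m$ is unrestricted. It is also an existence result: the constants are very large, and we do not claim polynomial running time.

### 1.2 Related Work

Amanatidis et al. [2016] began the study of truthful MMS allocation of goods, and Amanatidis et al. [2017] characterized the two-agent mechanisms. The closest work to ours is that of Aziz et al. [2019, 2024]. Our preliminary halving step is an instance of their sequential picking. The idea of letting an agent decline her worst chores from a random bundle comes from their randomized algorithm.

For two agents and no surplus, Li et al. [2025] showed that the best deterministic ratio for chores is $2-1/\lfloor m/2\rfloor$. Constant guarantees with truthfulness in expectation are due to Lin et al. [2026] for chores and Ma et al. [2026] for goods.

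Akrami et al. [2023] used surplus to combine envy-based fairness with efficiency, without considering incentives. Barman et al. [2025] adjust the supply in the opposite direction, copying goods and discarding chores to attain exact MMS fairness.

Hat-guessing games were used to derandomize truthful auctions by Aggarwal et al. [2011] and Ben-Zwi et al. [2015]. We borrow this idea. The strategy we need is a bipartite form of Erdős's [1963] solution to Schütte's problem on tournaments.

## 2 Model and Preliminaries

There is a set $N$ of $n$ agents and a set $M$ of $m$ chores. Agent $i$ has a private, nonnegative, additive cost function $c_i$. We write $[r]=\{1,\dots,r\}$.

**MMS fairness.** The maxmin share of agent $i$ is
$$\mathsf{MMS}_i=\min_{(P_1,\dots,P_n)}\ \max_{a\in[n]}c_i(P_a),$$
where the minimum is over all partitions of $M$ into $n$ bundles. The definition gives the following standard bounds.

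**Lemma 2.1.** *We have $\mathsf{MMS}_i\ge c_i(M)/n$, and $\mathsf{MMS}_i\ge c_i(\{x\})$ for every chore $x$.*

**Allocations and algorithms.** An *allocation* is a tuple $(X_1,\dots,X_n)$ of subsets of $M$ whose union is $M$. Its *surplus* is $\sum_i|X_i|-m$. A deterministic algorithm maps reported cost functions to an allocation.

The algorithm is *strategyproof* (SP) if no agent can lower $c_i(X_i)$ by misreporting, whatever the others report. It is *$\alpha$-approximate* if $c_i(X_i)\le\alpha\,\mathsf{MMS}_i$ for every reported profile and every $i$.

**Rankings.** A report ranks the chores from the most costly (highest) to the least costly (lowest), with ties broken by a fixed order. A *top set* of $Q\subseteq M$ is a nonempty initial segment of this ranking restricted to $Q$. On $Q$, the cost function is a nonnegative combination of the indicator functions of the top sets. This gives the following lemma.

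**Lemma 2.2.** *Let $A,B\subseteq Q$. If $|A\cap T|\le|B\cap T|$ for every top set $T$ of agent $i$, then $c_i(A)\le c_i(B)$.*

**Menus.** Suppose an agent receives a bundle of minimum reported cost from a *menu* of bundles that does not depend on her report. Then truthful reporting is optimal for her, however her report is used to build other agents' menus.

Our menus consist of *defaults*, which we hope the agent takes, and *fallbacks*, which guarantee fairness. Fallbacks are always obtained in the same way. We specify an even number $K$ of pairwise disjoint *candidates* inside a set $Q$, and keep the $K/2$ candidates with the fewest chores, breaking ties in a fixed way. By averaging,

$$\text{each fallback has at most }\tfrac{2|Q|}{K}\text{ chores, and the cheapest one costs at most }\tfrac{2c_i(Q)}{K}.\tag{1}$$

**Teams and rounds.** Throughout, $k$ is an even integer that is at least a sufficiently large absolute constant $k_0$, and $g=k^{22}$. A *team* is an ordered set of $g$ agents.

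A *round* receives a set $Q$ of chores and gives subsets of $Q$ to the members of some teams, using only their reports. The chores of $Q$ that nobody receives form its *leftover*. A round is *proper* if, for every fixed $Q$:

1. it is SP for its members;
2. every member pays at most $32\,c_i(Q)/g$;
3. the sizes of its bundles sum to at most $132|Q|$.

We close this section by explaining why information has to flow in both directions between agents. Call an algorithm *sequential* if, in some fixed order of the agents, each $X_i$ depends only on $c_1,\dots,c_i$. The deterministic algorithm of Aziz et al. [2019] is sequential.

**Lemma 2.3.** *Every sequential algorithm has ratio at least $\frac12\min\{n,\log(1+\frac mn)\}$, whatever its surplus.*

**Proof.** Suppose the ratio is $\alpha\le n/2$. Let $R_i$ be the set of chores not given to any of the agents $1,\dots,i-1$. Let agent $i$ have cost 1 for each chore in $R_i$ and cost 0 elsewhere. She receives at most $\alpha\lceil|R_i|/n\rceil\le\frac\alpha n(|R_i|+n)$ chores of $R_i$. Hence
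$$|R_{i+1}|+n\ge\Big(1-\frac\alpha n\Big)(|R_i|+n).$$
Since $R_{n+1}=\emptyset$, we obtain $n\ge(1-\frac\alpha n)^n(m+n)\ge4^{-\alpha}(m+n)$. ∎

## 3 Exchanging Seeds

A randomized procedure may fail on some profile for every fixed seed. Choosing the seed from the participants' own reports would allow them to manipulate it. We therefore run the procedure on two disjoint groups and let each group determine the other's seed.

Each group is summarized by a list of events that it would like its seed to avoid. Events in a list are counted with multiplicity.

**Theorem 3.1.** *Let $\mathcal E$ be a finite family of events in a finite probability space $\Omega$. Let $t,d,D$ be positive integers with*
$$\sum_{E\in\mathcal E}\Pr[E]^d<8^{-Dd}.\tag{2}$$
*Then there are maps $f_1,f_2:\mathcal E^t\to\Omega$ such that, for all lists $L_1,L_2\in\mathcal E^t$, at least one of the following holds:*

- *$f_1(L_2)$ lies in fewer than $td/D$ events of $L_1$;*
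- *$f_2(L_1)$ lies in fewer than $td/D$ events of $L_2$.*

We first prove the colouring lemma behind the hat-guessing strategy, by the argument of Erdős [1963].

**Lemma 3.2.** *Let $S=8^D$. The cells of an $S\times S$ matrix can be coloured red and blue with the following properties. For any set of at most $D$ rows, some column is red in all of them. For any set of at most $D$ columns, some row is blue in all of them.*

**Proof.** Colour the cells independently and uniformly. It suffices to consider sets of exactly $D$ rows or columns. A fixed set violates the requirement with probability $(1-2^{-D})^S\le e^{-4^D}$. Since $4^D\ge4D^2$, the total failure probability is at most $2\cdot8^{D^2}e^{-4^D}<1$. ∎

**Proof of Theorem 3.1.** Draw $S=8^D$ independent seeds $\omega_1,\dots,\omega_S$ from $\Omega$. An event $E$ contains $\omega_a$ for at least $d$ indices $a$ with probability at most $S^d\Pr[E]^d$. By (2), we can fix the seeds so that this happens for no $E\in\mathcal E$.

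Call an index $a$ *bad* for a list $L$ if $\omega_a$ lies in at least $td/D$ events of $L$. There are fewer than $td$ incidences between indices and events of $L$. Hence fewer than $D$ indices are bad for $L$.

Fix a colouring from Lemma 3.2. Let $b$ be the first column that is red in all rows bad for $L_1$, and put $f_2(L_1)=\omega_b$. Let $a$ be the first row that is blue in all columns bad for $L_2$, and put $f_1(L_2)=\omega_a$.

If $a$ is bad for $L_1$, then the cell $(a,b)$ is red. If $b$ is bad for $L_2$, then the same cell is blue. These cannot both happen. ∎

We say that two groups *exchange seeds* when group 1 uses $f_1(L_2)$ and group 2 uses $f_2(L_1)$. The maps are fixed in advance for each probability space and choice of parameters.

## 4 Many Chores: Hashing and Declining

In this section we reduce the number of chores to polylogarithmic in one round, up to a factor polynomial in $g$.

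**Theorem 4.1.** *There is a proper round with two teams that, on $q\ge2$ chores, leaves at most $2^{15}g^3\log^2q$ chores.*

Let $|Q|=q$, and put
$$\ell=\lceil\log(2q)\rceil,\qquad t=g\ell,\qquad d=16g\ell,\qquad D=td,\qquad s=64gD.$$
Since $\ell\le3\log q$, we have $2s=2^{11}g^3\ell^2\le2^{15}g^3\log^2q$. It therefore suffices to leave at most $2s$ chores. If $q\le s$, the round assigns nothing. Assume from now on that $q>s$.

A seed is an ordered partition $(P_1,\dots,P_g)$ of $Q$. In a random seed, each chore chooses its part independently and uniformly. For $T\subseteq Q$ with $|T|\ge s$, let $E_T$ be the event that some $a\in[g]$ violates
$$\frac{|T|}{2g}\le|T\cap P_a|\le\frac{2|T|}{g}.\tag{3}$$

**Lemma 4.2.** *The events $E_T$ satisfy (2).*

**Proof.** Let $|T|=p\ge s$. By the Chernoff bounds, $\Pr[E_T]\le2g\,e^{-p/(8g)}$. Also $2g\,e^{-p/(16g)}\le2g\,e^{-4D}\le8^{-D}$. Therefore
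$$\Pr[E_T]^d\le8^{-Dd}e^{-pd/(16g)}=8^{-Dd}e^{-p\ell}\le8^{-Dd}(2q)^{-p}.$$
There are at most $q^p$ sets of size $p$, and $\sum_{p\ge s}2^{-p}<1$. ∎

**$\mathsf{HashDecl}$.** Each team lists the events $E_T$ for the top sets $T$ of its members of sizes $\min\{2^rs,q\}$, where $r=0,\dots,\ell-1$. Each list has length $t$. The two teams exchange seeds.

Each team then works separately on all of $Q$. If its seed is $(P_1,\dots,P_g)$, its $a$-th member has the following menu.

- The defaults are the sets obtained from $P_a$ by declining at most $2s/g$ chores.
- The candidates for fallbacks are the $g/8$ unions $P_{8b-7}\cup\dots\cup P_{8b}$, for $b\in[g/8]$.

Her best default is obtained by declining the $\min\{|P_a|,2s/g\}$ highest-ranked chores of $P_a$. She receives it unless some fallback is strictly cheaper. In that case she receives a cheapest fallback.

The next two lemmas prove Theorem 4.1.

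**Lemma 4.3.** *$\mathsf{HashDecl}$ is proper.*

**Proof.** A member's menu depends only on $Q$ and the other team's reports, so the round is SP. By (1), she pays at most $16c_i(Q)/g$. Within a team, the defaults received are disjoint and each fallback has at most $16q/g$ chores. The bundle sizes in both teams therefore sum to at most $34q$. ∎

**Lemma 4.4.** *$\mathsf{HashDecl}$ leaves at most $2s$ chores.*

**Proof.** Since $td/D=1$, Theorem 3.1 gives a team whose seed satisfies (3) for all of its listed sets. Consider the $a$-th member of this team. Let $A$ be her best default, $O$ any fallback, and $T$ any of her top sets. We claim that $|A\cap T|\le|O\cap T|$.

Suppose first that $|T|\le s$. Applying (3) to her top set of size $s$ gives $|T\cap P_a|\le2s/g$. All these chores are declined, so $A\cap T=\emptyset$.

Suppose next that $|T|>s$. Then there are listed top sets $T'\subseteq T\subseteq T''$ of hers with $|T''|\le2|T'|$. As $O$ is a union of eight parts, (3) gives
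$$|A\cap T|\le|P_a\cap T''|\le\frac{4|T'|}{g}\le|O\cap T'|\le|O\cap T|.$$

By Lemma 2.2, no fallback is cheaper than $A$. So every member of this team receives her best default. Together they cover all but at most $g\cdot2s/g=2s$ chores. ∎

## 5 Few Chores: Rotating Picks

Once $O(g)$ chores remain, one more team can share them arbitrarily. $\mathsf{HashDecl}$ does not get that far, since every member declines many chores. The next round leaves only a constant number of chores per member.

**Theorem 5.1.** *There is a proper round with four teams that, on $q$ chores, leaves at most $5g+5q/k$ chores.*

Split the input into chunks of $kg$ chores in a fixed way. Pad the last chunk with dummy chores that have cost zero and are ranked last. Dummies are ignored when bundle sizes are counted, and are deleted at the end.

We run the procedure below separately on each chunk, with the same four teams. The chunks are disjoint and costs are additive, so properness on each chunk implies properness on their union. It thus suffices to give a proper round that leaves at most $5g$ chores of a set $Q$ with $|Q|=kg=k^{23}$.

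The idea is to let each member pick one chore from each of many random blocks. She picks early in some blocks and late in others. Her fallbacks are made of chores that the agents just before her would have passed over. Such chores are usually plentiful, and few of them are cheaper than her own pick.

### 5.1 The Procedure for One Team

Put $u=g/k=k^{21}$ and $w=k^{16}$. Divide the team into $k$ *crews* of $u$ members. Divide each crew into *windows* of $w$ consecutive members. The procedure uses two seeds.

- The *block seed* is an ordered partition $(B_1,\dots,B_k)$ of $Q$ into blocks of size $g$.
- The *pairing seed* gives each member a perfect matching of $[g/8]$.

Both seed spaces carry the uniform distribution. In particular, the matchings in a random pairing seed are independent.

**$\mathsf{RotaPick}$.**

*Step 1: tentative picks.* In block $B_b$, crew $a$ has *level* $(a+b)\bmod k$. The crews act in the order of levels $k-1,k-2,\dots,1$. The crew of level 0 does not act. Within a crew the members act in order, and each picks her lowest-ranked chore among those not yet picked from the block.

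For each $j\in[k-1]$, member $i$ acts at level $j$ in exactly one block. Let $R_{ij}$ be the set from which she picks there, and let $p_{ij}$ be her pick. Note that $|R_{ij}|>ju$.

*Step 2: pools.* Let $Z_{ij}$ be the set of chores in $Q$ that every earlier member $i'$ of her window ranks at least as high as $p_{i'j}$. For the first member of a window, $Z_{ij}=Q$. Each such $i'$ picked her lowest-ranked chore from a superset of $R_{ij}$. Hence
$$R_{ij}\subseteq Z_{ij}.\tag{4}$$

If $|Z_{ij}|<jg/8$ for some $j$, then member $i$ is *excused* and receives nothing. Otherwise, for $j=1,\dots,k-1$ in turn, let $Y_{ij}$ consist of the first $g/8$ chores of $Z_{ij}\setminus\bigcup_{j'<j}Y_{ij'}$ in the fixed order. Write $Y_{ij}=\{y_{ij}(r):r\in[g/8]\}$.

*Step 3: menus.* A member $i$ who is not excused has the following menu.

- The defaults are the sets consisting of one chore from each $R_{ij}$, $j\in[k-1]$.
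- Each pair $\{r,r'\}$ of her matching gives the candidate $\{y_{ij}(r),y_{ij}(r'):j\in[k-1]\}$. These $g/16$ candidates are pairwise disjoint.

Her tentative picks form a cheapest default. She receives them unless some fallback is strictly cheaper. In that case she receives a cheapest fallback. Steps 2 and 3 never alter the tentative picks of Step 1.

**Lemma 5.2.** *For fixed seeds, $\mathsf{RotaPick}$ is SP and each member pays at most $32c_i(Q)/g$. The bundle sizes sum to at most $33$ times the number of non-dummy chores.*

**Proof.** Step 1 runs separately in each block. Thus $R_{ij}$ and $Z_{ij}$ depend only on the block seed and the reports of members who act before $i$ in the relevant block. Neither her menu nor whether she is excused depends on her own report, so the procedure is SP. The other claims follow from (1) with $K=g/16$, together with the fact that all tentative picks are distinct. ∎

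We now identify the members who may fail to receive their picks. Let
$$W_{ij}=\{x\in Z_{ij}: i\text{ ranks }x\text{ strictly below }p_{ij}\}.$$
Call member $i$ *atypical* if $|W_{ij}|>k^9$ for some $j$. If she is excused or atypical, put $I_i=\emptyset$. Otherwise put
$$I_i=\{r\in[g/8]:y_{ij}(r)\in W_{ij}\text{ for some }j\}.$$
In all cases $|I_i|\le k^{10}$, and $I_i$ does not depend on the pairing seed. Call member $i$ *tempted* if some pair of her matching is contained in $I_i$.

**Lemma 5.3.** *A member who is not excused, not atypical and not tempted receives her tentative picks.*

**Proof.** Consider the fallback given by a pair $\{r,r'\}$. One of its indices, say $r$, is outside $I_i$. For every $j$, the chore $y_{ij}(r)$ then lies in $Z_{ij}\setminus W_{ij}$, so it costs her at least as much as $p_{ij}$. These $k-1$ chores are distinct and belong to the fallback. Hence the fallback is not cheaper than her picks. ∎

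**Lemma 5.4.** *For every block seed and every profile, at most $g/k$ members are atypical.*

**Proof.** Fix a window and a level $j$. If $i$ precedes $i'$ in this window, then $W_{ij}$ is disjoint from $Z_{i'j}$, and hence from $W_{i'j}$. So the sets $W_{ij}$ of the window are pairwise disjoint subsets of $Q$. At most $k^{23}/k^9=k^{14}$ of them have more than $k^9$ elements. Summing over $j$, the window has at most $k^{15}=w/k$ atypical members. ∎

### 5.2 Choosing the Seeds

We use one exchange of seeds to limit the number of excused members, and a second to limit the number of tempted members.

Let $\pi$ be a $w$-tuple of rankings of $Q$. Call $Z$ a *$\pi$-set* if it is an intersection of $w$ top sets, one from each ranking in $\pi$. In the space of block seeds, let $E_\pi$ be the event that there are a $\pi$-set $Z$, a block $B_b$ and a level $j\in[k-1]$ with
$$|Z|<jg/8\qquad\text{and}\qquad|Z\cap B_b|\ge ju.\tag{5}$$

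Suppose a window has rankings $\pi$. Every pool $Z_{ij}$ of that window is a $\pi$-set, since $Q$ itself is a top set. By (4) and $|R_{ij}|>ju$, the window can contain an excused member only if $E_\pi$ occurs.

**Lemma 5.5.** *The events $E_\pi$ satisfy (2) with $d=k^{19}$ and $D=k^{20}$.*

**Proof.** Fix $Z$, $b$ and $j$ with $|Z|<jg/8$, and put $r=ju$. Any $r$ given chores all lie in $B_b$ with probability at most $k^{-r}$. Since $rk=jg$,
$$\Pr[|Z\cap B_b|\ge r]\le\binom{|Z|}{r}k^{-r}\le\Big(\frac{e|Z|}{rk}\Big)^r\le\Big(\frac e8\Big)^r\le e^{-u}.$$
There are at most $|Q|^w$ different $\pi$-sets. For large $k$, it follows that
$$\Pr[E_\pi]\le k^2\,(k^{23})^{k^{16}}e^{-k^{21}}\le e^{-k^{21}/2}.$$
The number of tuples $\pi$ is at most $|Q|^{|Q|w}=\exp(23k^{39}\ln k)$. Thus, again for large $k$,
$$\sum_\pi\Pr[E_\pi]^d\le\exp\big(23k^{39}\ln k-k^{40}/2\big)<8^{-k^{39}}=8^{-Dd}.\qquad∎$$

Next let $I=(I_1,\dots,I_g)$ be a tuple of subsets of $[g/8]$, each of size at most $k^{10}$. In the space of pairing seeds, let $F_I$ be the event that, for at least $u$ members $i$, some pair of the matching of $i$ is contained in $I_i$.

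**Lemma 5.6.** *The events $F_I$ satisfy (2) with $d=D=k^{12}$.*

**Proof.** A random perfect matching of $[g/8]$ has a pair inside $I_i$ with probability at most
$$\binom{k^{10}}2\Big/\Big(\frac g8-1\Big)\le\frac8{k^2}.$$
The matchings are independent. For large $k$, this gives
$$\Pr[F_I]\le\binom gu\Big(\frac8{k^2}\Big)^u\le\Big(\frac{8e}k\Big)^u\le e^{-k^{21}}.$$
There are at most $g^{k^{10}g}=\exp(22k^{32}\ln k)$ tuples $I$. Hence
$$\sum_I\Pr[F_I]^d\le\exp\big(22k^{32}\ln k-k^{33}\big)<8^{-k^{24}}=8^{-Dd}.\qquad∎$$

**Proof of Theorem 5.1.** Arrange the four teams into two groups of two teams each, and proceed as follows on a chunk $Q$.

1. Each group lists the events $E_\pi$ of its $t=2g/w$ windows. The groups exchange block seeds, with the parameters of Lemma 5.5. Both teams of a group use the same block seed.
2. For each team, compute the tuple $I$ from its reports and its block seed. Its list is the single event $F_I$. The two teams in each group exchange pairing seeds, with $t=1$ and the parameters of Lemma 5.6.
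3. Each team runs $\mathsf{RotaPick}$ on all of $Q$.

A team's block seed depends only on the reports of the other group. Its pairing seed depends only on that block seed and on its partner team's reports. So no member influences either seed of her own team. By Lemma 5.2, the round is proper.

By Theorem 3.1, in one of the groups fewer than a $1/k$ fraction of the listed events $E_\pi$ occur. This group has fewer than $2g/k$ excused members. By Theorem 3.1 again, one team of this group avoids its event $F_I$, and so has fewer than $g/k$ tempted members.

By Lemmas 5.3 and 5.4, all but at most $4g/k$ members of that team receive their tentative picks. Its tentative picks miss exactly $u$ chores in each block, which is $g$ chores in total. The leftover of the chunk is therefore at most
$$g+(k-1)\cdot\frac{4g}k\le5g.$$
Over all chunks, the leftover is at most $5g\lceil q/(kg)\rceil\le5g+5q/k$. ∎

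## 6 The Complete Algorithm

To keep the surplus small, we first assign most chores without duplication.

**$\mathsf{Halve}$.** On a set $Q$ of $q$ chores, the members of one team act in order. Each takes her $\lfloor q/(2g)\rfloor$ cheapest remaining chores.

This round is SP, creates no surplus, and leaves at most $q/2+g$ chores. At least $q/2$ chores remain at each turn, so each member pays at most $c_i(Q)/g$.

**Proof of Theorem 1.1.** Write $h=h(n,m)$ and put
$$H=h+\lceil\log(1/\varepsilon)\rceil+132.$$
Let $k\ge0$ be the largest even integer with $11Hk^{22}\le n$.

If $k<k_0$, then $n=O(H)$. In this case we give all chores to agent 1. This is SP, has no surplus, and is $n$-approximate by Lemma 2.1.

Otherwise put $g=k^{22}$. By the maximality of $k$, and since $k_0$ is large, we have $11Hg\le n\le22Hg$. We run the following rounds, each on the leftover of the previous one:

1. $2H$ rounds of $\mathsf{Halve}$;
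2. $2H$ rounds of $\mathsf{HashDecl}$;
3. $H$ rounds of the four-team procedure of Theorem 5.1.

As soon as at most $11g$ chores remain, all further rounds are skipped. A final team shares the remaining chores as evenly as possible, in a fixed way that ignores its reports. Every round has its own teams, fixed in advance. This requires $10H+1\le11H$ teams. Agents in no team receive nothing.

*Strategyproofness.* The input of a round, and whether the round is skipped, depend only on the reports of earlier teams. Each round is SP for a fixed input, and its members receive nothing elsewhere. The members of the final team cannot influence their bundles.

*At most $11g$ chores reach the final team.* This is clear if some round is skipped, so suppose none is. Put $y=g^{1/4}$, and define
$$x_0=\max\{m,y\},\qquad x_{r+1}=\max\{\log x_r,\ y\}.$$
We claim that at most $x_r^{16}$ chores remain after $r$ rounds of $\mathsf{HashDecl}$. This is clear for $r=0$. If it holds for $r$, then by Theorem 4.1 the next leftover is at most
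$$2^{15}y^{12}(16\log x_r)^2\le2^{23}x_{r+1}^{14}\le x_{r+1}^{16},$$
because $x_{r+1}\ge y$ is large.

The definition of $h$ gives $x_h\le n\le22Hy^4$, and hence $x_{h+1}\le Hy$. Furthermore $x_{r+1}\le\max\{x_r/2,y\}$ for all $r$. Since $h+1+\lceil\log H\rceil\le2H$, we get $x_{2H}=y$. So at most $y^{16}=g^4$ chores enter the third phase.

Each round of the third phase reduces $q$ chores to at most $5g+5q/k\le5g+q/\sqrt k$. After $H\ge132$ such rounds, the number of remaining chores is at most
$$10g+g^4k^{-66}=11g.$$

*Approximation ratio.* By Lemma 2.1, a member of the final team pays at most $11\,\mathsf{MMS}_i$. Every other agent pays at most
$$\frac{32c_i(M)}g\le\frac{32n}g\,\mathsf{MMS}_i\le704H\cdot\mathsf{MMS}_i.$$

*Surplus.* Bundles from different rounds are disjoint, and only the last two phases create copies. If the second phase starts, its input size $q_0$ satisfies $11g<q_0\le4^{-H}m+2g$. Hence $q_0\le2\cdot4^{-H}m$. The last two phases consist of at most $3H$ proper rounds, each on at most $q_0$ chores. The surplus is thus at most
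$$3H\cdot132\,q_0\le792H\cdot4^{-H}m\le2^{-H}m\le\varepsilon m.\qquad∎$$

## 7 Conclusion

With an arbitrarily small constant fraction of duplicated work, deterministic strategyproof algorithms approximate the maxmin share within $O(\log^*m)$. The ratio is constant as long as $m$ is at most a fixed tower of exponentials in $n$.

Two questions remain. The first is whether the factor $\log^*m$ can be removed for all $m$. The second is whether a comparable guarantee is possible with no surplus. Our theorem constrains any negative answer to the second question. A proof that rules out a constant ratio for $m\le2^n$, or the ratio $O(\log^*m)$ in general, must use the requirement that bundles be disjoint.
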